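\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact genera of symmetric unions]{On the twisted Alexander polynomials and the exact genera of symmetric unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Kitano and Nozaki expressed twisted Alexander polynomials of an even symmetric union $K$ through those of its partial knot $K_D$, and deduced that $g(K)\geq 2g(K_D)$.
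We extend their identity to skew unions and to unions with tangles in place of twists, including a case left open by Kitano and Nakae.
We then prove an exact formula for $g(K)$, which involves only one half of the diagram and the parities of the twist numbers.
It holds for any number of twist regions when the twist numbers have one sign and absolute value at least $2$, and this bound is optimal.
For reduced diagrams it holds with arbitrary signs when the absolute values are at least $18$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

For a knot $K\subset S^3$ with tubular neighborhood $N(K)$, we denote the exterior, the group and the genus by $E(K)$, $G(K)$ and $g(K)$.
The symmetric unions of Kinoshita--Terasaka~\cite{KiTe57} and Lamm~\cite{Lam00} are made from the connected sum of a knot and its mirror image by inserting twists along the mirror.
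The following description does not need a diagram.

\begin{definition}
\label{def:union}
Let $\Pi\subset S^3$ be a round sphere bounding balls $B$ and $B^\ast$, and let $\ast$ denote the reflection in $\Pi$.
Let $T\subset B$ be a tangle of $k+1$ arcs, called strands.
Let $\delta=\delta_1\sqcup\dots\sqcup\delta_k$ be a union of arcs in $\Pi$ such that $T\cap\delta=\partial\delta$ and $T\cup\delta$ is a single arc.
Attach to the link $T\cup T^\ast$ a band along each $\delta_i$, with $n_i$ half twists relative to the band perpendicular to $\Pi$.
The result $K=K(n_1,\dots,n_k)$ of this band surgery is a \emph{symmetric union}.
It is \emph{even} if every $n_i$ is even, and \emph{skew} otherwise.
Its \emph{partial knot} $K_D$ is obtained by pushing the interior of $T\cup\delta$ into $\Int B$ and closing with an arc in $\Pi$.
The \emph{crossing circle} $c_i$ is a small circle around the $i$th band.
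\end{definition}

Placing the $\delta_i$ on a great circle and projecting gives Lamm's diagram $(D\cup D^\ast)(\infty,n_1,\dots,n_k)$, and all his diagrams arise in this way.
We write $\doteq$ for equality up to a unit of $\F[t^{\pm1}]$, where $\F$ is a field.
Our starting point is a theorem of Boileau, Kitano and Nozaki.

\begin{theorem}[{\cite[Theorem~1.6 and Corollary~1.8]{BKN}}]
\label{thm:BKN}
Let $K$ be an even symmetric union, and let $\varphi\colon G(K)\to G(K_D)$ be Eisermann's epimorphism \cite[Theorem~3.3]{Lam00}.
For every $\rho\colon G(K_D)\to\GL(d,\F)$,
\[
\Delta_{K,\rho\circ\varphi}(t)\doteq\Delta_{K_D,\rho}(t)^2\det(t\rho(\mu)-I_d),
\]
where $\mu$ is a meridian.
Consequently $g(K)\geq 2g(K_D)$.
\end{theorem}

The motivation in \cite{BKN} was Simon's question whether an epimorphism $G(K)\to G(K')$ forces $g(K)\geq g(K')$.
S\'anchez-Peralta~\cite{SP26} has since proved that it always does.
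Here we study what Theorem~\ref{thm:BKN} leaves open about symmetric unions themselves.

We begin with the identity.
Replace the two edges of the $i$th band by any two-string tangle $\tau_i$ whose strings both run from one end of the band to the other.
We call the resulting knot an \emph{extended symmetric union}.
The tangle $\tau_i$ is \emph{even} if each string has both endpoints on one side of $\Pi$, and \emph{odd} otherwise.
Let $J_i$ be the knot obtained from $\tau_i$ by joining the two endpoints at each end of the band.
It is trivial when $\tau_i$ is a twist.
For even tangles, Kitano and Nakae~\cite[Theorem~1.1]{KiNa26} proved that $\Delta_K\doteq\Delta_{K_D}^2\prod_i\Delta_{J_i}$, and they left the twisted version open.

In Section~\ref{sec:TAP} we define a quotient $\varphi\colon G(K)\to G_D$, and two determinants $W^\pm_\rho(t)$ for each representation $\rho$ of $G_D$.
The group and the determinants depend only on $T$, $\delta$ and the parities, and $G_D=G(K_D)$ when all the tangles are even.

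\begin{theorem}
\label{thm:TAP}
Let $K$ be any extended symmetric union, let $\rho\colon G_D\to\GL(d,\F)$ be a representation, and let $\mu\in G_D$ be the image of a meridian.
Then
\[
\Delta_{K,\rho\circ\varphi}(t)\doteq
\frac{W^+_\rho(t)\,W^-_\rho(t)}{\det(t\rho(\mu)-I_d)}\prod_{i=1}^k\det\Delta_{J_i}(t\rho(\mu)).
\]
If every $\tau_i$ is even, this reads
\[
\Delta_{K,\rho\circ\varphi}(t)\doteq
\Delta_{K_D,\rho}(t)^2\det(t\rho(\mu)-I_d)\prod_{i=1}^k\det\Delta_{J_i}(t\rho(\mu)).
\]
\end{theorem}

We now return to symmetric unions.
No identity of this kind can determine the genus, since the Kinoshita--Terasaka knots are even unions with trivial partial knot and arbitrarily large genus~\cite[Theorem~5.7]{Gab86}.
For skew unions, $g(K_D)$ is not even bounded in terms of $g(K)$ \cite[Proposition~4.1]{BKN}.

\begin{problem}
\label{prob:genus}
Determine the genus of $K(n_1,\dots,n_k)$.
\end{problem}

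An orientation of $K$ orients $T$.
Up to overall reversal, this orientation depends only on the parities of the $n_i$.

\begin{definition}
A \emph{half surface} is a compact oriented surface $Q\subset B$ with $\partial Q=T\cup(Q\cap\Pi)$ which induces the given orientation on $T$, misses $\Int\delta$, and has a strand of $T$ in each component.
Put
\[
\gamma=k+1-\max\{\chi(Q)\mid Q\text{ is a half surface}\}.
\]
The symmetric union is \emph{reduced} if no two crossing circles $c_i,c_j$ with $n_in_j<0$ cobound an annulus whose interior misses $K\cup c_1\cup\dots\cup c_k$.
\end{definition}

Thus $\gamma$ depends only on $T$, $\delta$ and the parities.
For an optimal $Q$, the union of $Q$, $Q^\ast$ and the bands is a Seifert surface of genus $\gamma$, so $g(K)\leq\gamma$ always holds.
Our main result says when this symmetric surface has minimal genus.

\begin{theorem}
\label{thm:genus}
Let $K=K(n_1,\dots,n_k)$ be a symmetric union, even or skew.
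Suppose that either
\begin{itemize}
\item[(a)] the $n_i$ all have the same sign, and $|n_i|\geq2$ for all $i$; or
\item[(b)] the union is reduced, and $|n_i|\geq18$ for all $i$.
\end{itemize}
Then $g(K)=\gamma$.
If the bounds $2$ and $18$ are raised to $4$ and $19$, then every minimal genus Seifert surface of $K$ can be isotoped off all the crossing circles.
\end{theorem}

A band with $n_i=0$ can be absorbed into $T$, so (a) covers every even symmetric union without twists of opposite signs.
In the even case the theorem refines the inequality of Theorem~\ref{thm:BKN} and decides when it is an equality.

\begin{corollary}
\label{cor:even}
Fix $T$ and $\delta$.
For even $n_1,\dots,n_k\geq0$, the genus of $K(n_1,\dots,n_k)$ depends only on the set $\{i\mid n_i\neq0\}$.
It is a non-decreasing function of this set, with value $2g(K_D)$ at the empty set.

An even union satisfying \textup{(a)} or \textup{(b)} has genus $2g(K_D)$ if and only if $K(0,\dots,0)=K_D\sharp(-K_D^\ast)$ has a minimal genus Seifert surface disjoint from the crossing circles.
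\end{corollary}

For skew unions we recover a lower bound by allowing non-orientable surfaces.
Let $b(J)$ be the least first Betti number of a connected surface in $S^3$, orientable or not, bounded by a knot $J$.

\begin{corollary}
\label{cor:skew}
Under \textup{(a)} or \textup{(b)}, one has $g(K)\geq b(K_D)$.
\end{corollary}

Brejevs and Feller~\cite{BrFe24} bound from below the number of twist regions needed to present a knot, and the lack of an upper bound is noted in \cite{BKN}.
Under (a) there is one.

\begin{corollary}
\label{cor:regions}
If a non-trivial knot $K$ has a symmetric union presentation satisfying \textup{(a)}, then it has one with the same partial knot and at most $2g(K)-1$ twist regions.
\end{corollary}

One might expect $g(K)=\gamma$ for all reduced unions with non-zero twist numbers.
This is false, and the bound $2$ in (a) is optimal for both Theorem~\ref{thm:genus} and Corollary~\ref{cor:skew}.

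\begin{proposition}
\label{prop:cube}
There is a pair $(T,\delta)$ with $k=3$ and partial knot $4_1$ such that $g(K(1,1,1))=1$, whereas $g(K(3,3,3))=\gamma=b(4_1)=2$.
\end{proposition}

\begin{remark}
Reducedness cannot be dropped from (b).
Split the twist region of the Kinoshita--Terasaka knot into two consecutive regions.
Then $K(2m,-2m)$ is trivial for all $m$, while $\gamma\geq g(K(2,0))>0$.
We do not know the best constant in (b).
In particular, Problem~\ref{prob:genus} remains open for even unions which have twists of both signs and some small $|n_i|$.
\end{remark}

For $k=1$, the equality $g(K)=\gamma$ follows from Gabai's theorem that at most one twisting along a crossing circle lowers the genus \cite[Corollary~2.4]{Gab87}, because $K(n)$ and $K(-n)$ are mirror images.
Moore~\cite{Moo16} computed the genus for a class of unions with one twist region.
Scharlemann~\cite{Sch93} found constraints on the genus-reducing twistings along two crossing circles of any link, and Kalfagianni and Lin~\cite{KaLi06} applied Gabai's theorem to several circles, one at a time.
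That method leaves exceptional values which depend on the other twist numbers.

We treat all the circles at once, by cutting and pasting a minimal genus Seifert surface with its own mirror image.
The standard ingredients are oriented sums of surfaces~\cite{Thu86}, the reflection of an augmented link exterior (compare~\cite{Pur11}), and the construction of annuli from parallel arcs of intersection~\cite{GoLi84}.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted Alexander polynomials}
\label{sec:TAP}

Take a Wirtinger presentation of $G(K)$.
Arcs may be subdivided, each subdivision point giving a relation $x=x'$.
Given a representation $\rho$ into $\GL(d,\F)$, put $\Phi(x)=t\rho(x)$ for each generator $x$, and extend $\Phi$ to the group ring.
Attach to $x$ an unknown vector $u_x\in\F[t^{\pm1}]^d$.
The \emph{Fox form} of a word $q$ is $\sum_x\Phi(\partial q/\partial x)u_x$.
A list of $m$ such linear forms in $m$ unknown vectors has a determinant, that of its $md\times md$ matrix.

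Omit one relator and fix a generator $z$.
Wada's invariant $\Delta_{K,\rho}(t)$ \cite{Wad94} is the determinant of the list consisting of $u_z$ and the Fox forms of the remaining relators, divided by $\det(t\rho(z)-I_d)$.

Now draw an extended symmetric union $K$ so that $\Pi$ projects to a vertical axis, $T$ lies on the left, and each $\tau_i$ lies in a box on the axis with two ends at the top and two at the bottom.
The generator of an arc pointing upwards is taken to pass under it from left to right.
Let $y_i$ and $y_i'$ be the arcs of $T$ which meet the $i$th box.
They point in the same vertical direction there if $\tau_i$ is even, and in opposite directions if it is odd.
In the odd case we let $y_i$ be the one pointing upwards.
Let $z$ and $z'$ be the arcs at the two ends of $T\cup\delta$.

Define $G_D$ to be the group generated by the arcs of $T$, subject to the crossing relations of $T$ and to $y_i=y_i'$ for $1\leq i\leq k$.
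All its generators are conjugate to $\mu=z$.
The orientation of $T^\ast$ is the reverse of the reflected orientation of $T$, so the reflected arcs $x^\ast$ satisfy the same crossing relations as the arcs $x$.
Hence, as in Eisermann's construction, there is an epimorphism $\varphi\colon G(K)\to G_D$ sending $x$ and $x^\ast$ to $x$, and every arc of $\tau_i$ to $y_i$.

Let $\rho\colon G_D\to\GL(d,\F)$ and $X_i=t\rho(y_i)$.
Write $A(u)$ for the list of Fox forms of the crossing relators of $T$, and put
\[
Y_i^+(u)=u_{y_i}-u_{y_i'},\qquad
Y_i^-(u)=
\begin{cases}
u_{y_i}-u_{y_i'}&\text{if $\tau_i$ is even,}\\
X_iu_{y_i}+u_{y_i'}&\text{if $\tau_i$ is odd.}
\end{cases}
\]
The diagram of $T$ has $k+1$ more arcs than crossings, so we may define
\[
W_\rho^\pm(t)=\det\bigl(A(u),\,u_z,\,Y_1^\pm(u),\dots,Y_k^\pm(u)\bigr).
\]
If every $\tau_i$ is even, our presentation of $G_D$ is a Wirtinger presentation of $G(K_D)$ with the relation $z=z'$ omitted.
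In that case
\begin{equation}
\label{eq:even}
W_\rho^+(t)=W_\rho^-(t)\doteq\Delta_{K_D,\rho}(t)\det(t\rho(\mu)-I_d).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:TAP}}
\label{sec:proof_TAP}

As in \cite{Lam00,BKN}, we subtract the two halves of the diagram from each other.
One relation, valid for every tangle, takes the place of a computation inside the twist regions.

\begin{proof}[Proof of Theorem~\ref{thm:TAP}]
Present $G(K)$ with the arcs of $T$, $T^\ast$ and the $\tau_i$ as generators.
The relations are the crossing relations, the relation $z=z^\ast$, and
\[
a_i=y_i,\qquad b_i=y_i^\ast,\qquad a_i'=y_i',\qquad b_i'=y_i'^\ast\qquad(1\leq i\leq k),
\]
where $a_i,b_i,a_i',b_i'$ are the end arcs of $\tau_i$.
We have omitted $z'=z'^\ast$.

The crossing relations of $\tau_i$ imply that the loop under its two top ends equals the loop under its two bottom ends.
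We may therefore replace $b_i'=y_i'^\ast$ by
\begin{equation}
\label{eq:loop}
y_i^{\epsilon}(y_i^\ast)^{-\epsilon}=(y_i')^{\epsilon'}(y_i'^\ast)^{-\epsilon'},
\end{equation}
where $\epsilon=\epsilon'=\pm1$ for even $\tau_i$, and $(\epsilon,\epsilon')=(1,-1)$ for odd $\tau_i$.
Modulo the other relators, the new relator is conjugate to the old one or to its inverse.
So the determinant changes only by a unit.

Keep the unknowns $u_x$ for the arcs $x$ of $T$, and replace the others by
\[
v_x=u_x-u_{x^\ast},\qquad w_a=u_a-u_{y_i}\quad(a\text{ an arc of }\tau_i).
\]
This substitution has determinant $\pm1$.
The Fox forms of $y_i(y_i^\ast)^{-1}$ and $y_i^{-1}y_i^\ast$ are $v_{y_i}$ and $-X_i^{-1}v_{y_i}$, and likewise for $y_i'$.
Hence the form of \eqref{eq:loop} is $Y_i^-(v)$ up to an invertible matrix.

Let $C_i$ be the list of forms of the crossing relators of $\tau_i$.
Every arc of $\tau_i$ has image $X_i$ under $\Phi$, so the coefficients of each of these forms sum to zero.
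Thus $C_i(u)=C_i(w)$.
After subtracting the crossing forms of $T^\ast$ from those of $T$, the whole list splits into three groups:
\begin{align*}
&A(v),\quad v_z,\quad Y_i^-(v);\\
&C_i(w),\quad w_{a_i},\quad w_{b_i}+v_{y_i};\\
&A(u),\quad u_z,\quad Y_i^+(u)+w_{a_i'},
\end{align*}
with $1\leq i\leq k$ in each.
This system is block triangular in $(v,w,u)$.
The first and third diagonal blocks have determinants $W_\rho^-(t)$ and $W^+_\rho(t)$.

The second diagonal block is the direct sum of the systems $(C_i(w),w_{a_i},w_{b_i})$.
The crossing relations of $\tau_i$ together with $a_i=b_i$ form a Wirtinger presentation of $G(J_i)$ with one relation omitted.
So, after one row operation, the $i$th summand is a matrix over $\Z[t^{\pm1}]$ with determinant $\pm t^m\Delta_{J_i}(t)$, evaluated at $t=X_i$.
Its blocks commute, and its determinant is therefore $\det\Delta_{J_i}(X_i)$ up to a unit.
Since $X_i$ is conjugate to $t\rho(\mu)$, the first formula follows.
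The second follows from \eqref{eq:even}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Seifert surfaces and crossing circles}
\label{sec:surfaces}

From now on $K=K(n_1,\dots,n_k)$ is a symmetric union.

\begin{lemma}
\label{lem:double}
For any $n_1,\dots,n_k\in\Z$, the least genus of a Seifert surface of $K$ disjoint from $c_1\cup\dots\cup c_k$ is $\gamma$.
\end{lemma}

\begin{proof}
A half surface $Q$ meets $\Pi$ in $k+1$ arcs and some circles.
The union of $Q$, $Q^\ast$ and the $k$ bands is a Seifert surface missing the $c_i$.
Its Euler characteristic is $2\chi(Q)-(k+1)-k$, so its genus is $k+1-\chi(Q)$.

Conversely, let $R$ be a Seifert surface missing the $c_i$.
It meets the small disk bounded by $c_i$ in some circles and one arc, which joins the two points of $K$ in the disk.
Such an arc is unique up to isotopy.
So after an ambient isotopy preserving $K$, the surface $R$ contains a co-core of each band, and after stretching it contains the bands.
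Removing them leaves a surface $R'$ which is bounded by $T\cup T^\ast$, misses $\Int\delta$, and has $\chi(R')=\chi(R)+k$.

Make $R'$ transverse to $\Pi$.
Suppose that a component of $R'\cap B$ is a disk with boundary in $\Pi$.
Since $T\cup\delta$ is connected, this disk cuts off from $B$ a ball missing $T\cup\delta$.
Pushing the ball across $\Pi$ reduces $|R'\cap\Pi|$.
The same applies in $B^\ast$.
We may thus assume that the components of $R'\cap B$ and $R'\cap B^\ast$ containing no strand have $\chi\leq0$.
Discarding them and reflecting the part in $B^\ast$ gives half surfaces $Q_0,Q_1$ with
\[
\chi(Q_0)+\chi(Q_1)\geq\chi(R')+k+1=2(k+1-g(R)).
\]
Hence $\gamma\leq g(R)$.
\end{proof}

In the rest of this section all $n_i$ are non-zero.
Let $V_i$ be a tubular neighborhood of $c_i$, and put $V=\bigcup_iV_i$ and $M=E(K)\setminus\Int V$.

\begin{lemma}
\label{lem:involution}
There is an involution $r$ of $M$ whose fixed point set $F$ is a properly embedded surface meeting $\partial N(K)$ in two meridians.
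Each $\partial V_i$ has coordinates $(x,\theta)\in(\R/\Z)^2$ in which
\[
r(x,\theta)=(n_i\theta-x,\theta).
\]
The curves $x=\mathrm{const}$ are meridians and the curves $\theta=\mathrm{const}$ are preferred longitudes of $c_i$.
The sign of $dx\wedge d\theta$ relative to the boundary orientation is independent of $i$.
\end{lemma}

\begin{proof}
Near the middle of $\delta_i$ choose positively oriented coordinates $(\zeta,s)\in\C\times\R$ in which the reflection is $(\bar\zeta,s)$.
Put all the twisting in $Z_i=\{|\zeta|\leq1,\ 0\leq s\leq1\}$, where $K$ is given by $\zeta=\pm\frac{\sqrt{-1}}2e^{\pi\sqrt{-1}\,n_is}$.
Take $V_i=\{1\leq|\zeta|\leq2,\ 0\leq s\leq1\}$.
Let $r$ be the reflection outside the $Z_i\cup V_i$, and set
\[
r(\zeta,s)=(e^{2\pi\sqrt{-1}\,n_is}\,\bar\zeta,\,s)\quad\text{on }Z_i.
\]
The definitions agree at $s=0,1$.
On $Z_i$ the map exchanges the two strings of $K$ and fixes a twisted strip between them.
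Thus $r$ preserves $K$ and fixes just two of its points, the ends of $T\cup\delta$.
We take $N(K)$ invariant and round the corners.

On $\partial V_i$, let $\xi=\arg\zeta/2\pi$ and let $\theta$ parametrize the boundary of the rectangle $[1,2]\times[0,1]$.
Then $r(\xi,\theta)=(n_i\vartheta(\theta)-\xi,\theta)$ for a circle map $\vartheta$ of degree one.
Lift $\vartheta(\theta)-\theta$ to a real function and put $x=\xi-\frac{n_i}2(\vartheta(\theta)-\theta)$.
\end{proof}

Let $\widehat S\subset E(K)$ be any minimal genus Seifert surface, with boundary meeting $F$ in two points.
Isotope it to meet each $V_i$ in $p_i$ meridian disks, bounded by curves $x=\mathrm{const}$, with $\sum_ip_i$ minimal.
Each $p_i$ is even, since $c_i$ has linking number zero with $K$.
If all $p_i$ vanish, then $g(K)=\gamma$ by Lemma~\ref{lem:double}, and there is nothing more to prove about $\widehat S$.
So we assume $\sum_ip_i>0$.
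The connected surface $S=\widehat S\cap M$ has
\begin{equation}
\label{eq:chi}
\chi(S)=1-2g(K)-\sum_ip_i.
\end{equation}

\begin{lemma}
\label{lem:essential}
The surface $S$ is $\pi_1$-injective in $M$.
If a path in $S$ with endpoints on $\partial V$ is homotopic in $M$ into $\partial V$, then it is homotopic in $S$ into $\partial S$.
Both homotopies are relative to the endpoints.
\end{lemma}

\begin{proof}
Since $\widehat S$ is incompressible, the boundary of a compressing disk for $S$ would bound a disk in $\widehat S$ meeting $V$.
As $E(K)$ is irreducible, exchanging the two disks is an isotopy, and it lowers $\sum p_i$.
Hence $S$ is incompressible, and it is $\pi_1$-injective by the loop theorem.

A boundary compressing disk along $\partial V$ meets an annulus of $\partial V\setminus\partial S$ in an arc.
If the arc spans the annulus, the disk guides an isotopy lowering $\sum p_i$ by $2$.
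Otherwise it yields a compression of $S$.
So there is no such disk.
These annuli are incompressible, as their cores are non-zero in $H_1(M)$.

Double $M$ and $S$ along the tori $\partial V_i$ with $p_i>0$.
By the usual innermost circle and outermost arc argument, the double of $S$ is incompressible, hence $\pi_1$-injective.
A path contradicting the lemma would double to a non-trivial element of the kernel.
\end{proof}

Co-orient $S$, and give $S'=r(S)$ the co-orientation transported by $r$.
The classes in $H^1(M)$ dual to $S$ and $S'$ vanish on $\partial V$ and agree on a meridian of $K$, so they are equal.
Thus $S$ and $S'$ meet $\partial N(K)$ in isotopic, coherently co-oriented longitudes.

On $\partial V_i$ put $y=n_i\theta-x$.
The map $(x,y)\colon\partial V_i\to(\R/\Z)^2$ is an $|n_i|$-fold covering, $r$ exchanges $x$ and $y$, and $F\cap\partial V_i=\{x=y\}$.
The $p_i$ curves of $\partial S$, on which $x$ is constant, and the $p_i$ curves of $\partial S'$, on which $y$ is constant, form the \emph{grid}.
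Since the linking number is zero, there is a step function $h_i\colon\R/\Z\to\Z$ such that $h_i(x)$ jumps by $1$ across $\partial S$ in the positive direction and is otherwise locally constant.
Define the \emph{height}
\[
u=h_i(x)+h_i(y)
\]
on the squares of the grid.
It jumps by $1$ in the positive direction across every edge.

An arc $\alpha\subset S\cap S'$ with ends on $\partial V$ is a \emph{tangency arc} if it has a neighborhood with coordinates $(s,v,w)\in[-1,1]\times\R^2$ in which
\begin{equation}
\label{eq:model}
\alpha=\{v=w=0\},\qquad S=\{v=a(s)w\},\qquad S'=\{v=-a(s)w\}.
\end{equation}
Here both surfaces are co-oriented towards increasing $v$, and $a$ has exactly one zero, which is simple and lies in $(-1,1)$.
At that zero, $S\cap S'$ has a four-valent vertex.

Suppose that $S'$ has been isotoped, relative to $\partial V$, so that $S\cap S'$ misses $\partial N(K)$ and the surfaces are transverse except at the vertices of tangency arcs.
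A \emph{face} is a component of $S$ or $S'$ cut along $S\cap S'$.
Let $e(f)$ be the number of grid edges in the boundary of a face $f$, and put
\[
\kappa(f)=\tfrac12e(f)-\chi(f).
\]

\begin{lemma}
\label{lem:faces}
After replacing some disks in $S'$, disjoint from $\partial M$ and the tangency arcs, no circle component of $S\cap S'$ bounds a disk in either surface, and every disk face has $e(f)\geq2$.
In particular $\kappa(f)\geq0$ for every face.
\end{lemma}

\begin{proof}
Both surfaces satisfy Lemma~\ref{lem:essential}, so a circle component of $S\cap S'$ which bounds a disk in one does so in the other.
Such a disk meets only circle components of $S\cap S'$, since all other components reach $\partial V$.
Take an innermost disk in $S$ and use a parallel copy to replace the corresponding disk in $S'$.
This reduces the number of circles.
It preserves the conclusion of Lemma~\ref{lem:essential}, because loops and paths can be homotoped off the replaced disk.
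Repeat until no such circle remains.

The boundary of a disk face now has a corner, either on $\partial V$ or at a four-valent vertex.
In the second case one side of the corner runs along a tangency arc directly to $\partial V$.
So $e(f)\geq1$.
Suppose that $e(f)=1$, with $f\subset S'$ say.
Its grid edge lies on a torus with $p_i\geq2$ and joins two different components of $\partial S$.
The rest of $\partial f$ is a path in $S$ homotopic to this edge, contrary to Lemma~\ref{lem:essential}.
\end{proof}

For a properly embedded surface $\Sigma\subset M$, let $j(\Sigma)$ be the number of its boundary circles which bound disks in $\partial V$.

\begin{lemma}
\label{lem:cap}
Let $\Sigma\subset M$ be a properly embedded co-oriented surface with $\chi(\Sigma)=2\chi(S)$.
Suppose that it meets $\partial N(K)$ in two coherently co-oriented longitudes, and each $\partial V_i$ in a null-homologous union of circles.
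Suppose that each component $\Sigma_0$ is given a weight $\omega(\Sigma_0)\leq\min\{j(\Sigma_0),-\chi(\Sigma_0)\}$.
Then
\[
4(\gamma-g(K))\leq2\sum_ip_i-\sum_{\Sigma_0}\omega(\Sigma_0).
\]
\end{lemma}

\begin{proof}
Cap the inessential circles on $\partial V$ with disks, innermost first.
Then join adjacent, oppositely co-oriented essential circles by annuli until none is left.
At each step push the new piece into $\Int M$.
We obtain a co-oriented surface bounded by the two longitudes.
These lie in different components $R_1,R_2$, since a connected oriented surface in $E(K)$ represents a zero or primitive class.
By Lemma~\ref{lem:double}, $\chi(R_l)\leq1-2\gamma$ for $l=1,2$.

A component $\Sigma_0$ which becomes part of $R_1\cup R_2$ contributes $\chi(\Sigma_0)+j(\Sigma_0)\geq\chi(\Sigma_0)+\omega(\Sigma_0)$ to its Euler characteristic.
Every other component has $\chi(\Sigma_0)+\omega(\Sigma_0)\leq0$.
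Hence $2\chi(S)+\sum\omega(\Sigma_0)\leq2(1-2\gamma)$, and we apply \eqref{eq:chi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:genus}}
\label{sec:proof_genus}

By Lemma~\ref{lem:cap}, we need a surface with many inessential boundary circles, not too many of which are wasted on components that close up to spheres.
Under (a), the sign condition forces tangencies between $S$ and $S'$, and these prevent the waste.

\begin{proof}[Proof of Theorem~\ref{thm:genus} under \textup{(a)}]
Make $S$ transverse to $F$, keeping $\partial S$ fixed.
There are $|n_i|p_i$ points of $\partial S\cap F$ on $\partial V_i$, and two on $\partial N(K)$.
So the number $m$ of arcs of $S\cap F$ with both ends on $\partial V$ satisfies
\begin{equation}
\label{eq:arcs}
2m\geq\sum_i|n_i|p_i-2.
\end{equation}

Let $\alpha$ be such an arc.
Choose coordinates $(s,v,w)\in[-1,1]\times\R^2$ near it, linear in $x,y$ at the two ends, with $\alpha=\{v=w=0\}$ and $r(s,v,w)=(s,v,-w)$.
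Near $\alpha$ the surface $S$ is the graph of a function $v$ of $(s,w)$.
At the ends $s=\pm1$, the curves $\partial S$, $\partial S'$ and $\partial F$ are the lines
\[
v=a_\pm w,\qquad v=-a_\pm w,\qquad w=0,
\]
with $a_\pm\neq0$.
On $\partial V_i$ these lines are $x=\mathrm{const}$, $y=\mathrm{const}$ and $x=y$.
As $dx\wedge dy=n_i\,dx\wedge d\theta$, their cyclic order with respect to the boundary orientation depends only on the sign of $n_i$.
By (a), this order is the same at the two ends of $\alpha$.
But $dv\wedge dw$ gives the boundary orientation at exactly one end.
Therefore $a_+a_-<0$.

Choose a function $a(s)$ with $a(\pm1)=a_\pm$ and a single simple zero.
By an isotopy near $\alpha$ which changes only $v$, we arrange that $S=\{v=a(s)w\}$ in a smaller neighborhood.
Then $S'=r(S)$ is as in \eqref{eq:model}.
Thus all $m$ arcs become tangency arcs.
Put $S'$ in general position elsewhere, disjoint from $S$ on $\partial N(K)$, and apply Lemma~\ref{lem:faces}.

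Let $\Sigma$ be the oriented sum of $S$ and $S'$, with the smoothing of the grid chosen to be $r$-invariant.
Near a tangency arc, this means that we use the two sheets $v=\pm(|a(s)w|+\eta)$ for a small $\eta>0$.
Let $\omega(\Sigma_0)$ be the number of these $2m$ sheets which lie in a component $\Sigma_0$.

The surface $\Sigma_0$ is glued from faces.
Two corners meet at each boundary vertex, and four meet at each of its $\omega(\Sigma_0)$ interior vertices.
A face $f$ has $2e(f)$ corners on the boundary.
Regarding all corners as right angles, we get
\[
\chi(\Sigma_0)=\sum_{f\subset\Sigma_0}\Bigl(\chi(f)-\tfrac14\#\{\text{corners of }f\}\Bigr)
=-\sum_{f\subset\Sigma_0}\kappa(f)-\omega(\Sigma_0).
\]
So $\omega(\Sigma_0)\leq-\chi(\Sigma_0)$.
The same count for $S$ and $S'$ gives $\chi(\Sigma)=2\chi(S)$.

Each circle of $\partial\Sigma\cap\partial V_i$ has heights $\ell-1$ and $\ell$ on its two sides, for some $\ell$.
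Let $h_+$ and $h_-$ be the maximum and the minimum of $h_i$.
If $\ell>h_++h_-$, the squares of height $\ell$ avoid the annuli on which $h_i(x)=h_-$ or $h_i(y)=h_-$.
If $\ell\leq h_++h_-$, the squares of height $\ell-1$ avoid the annuli on which $h_i(x)=h_+$ or $h_i(y)=h_+$.
In both cases the circle misses a curve $x=\mathrm{const}$ and a curve $y=\mathrm{const}$.
These have different slopes, so the circle is inessential.

Each sheet in $\Sigma_0$ contains two points of $\partial\Sigma_0\cap F\cap\partial V$.
A boundary circle containing such a point is $r$-invariant, and $r$ acts on it as a reflection, with exactly two fixed points.
Hence $\omega(\Sigma_0)\leq j(\Sigma_0)$.

The total weight is $2m$, so Lemma~\ref{lem:cap} and \eqref{eq:arcs} give
\[
4(\gamma-g(K))+\sum_i(|n_i|-2)p_i\leq2.
\]
All terms are non-negative and $\gamma-g(K)$ is an integer, so $g(K)=\gamma$.
Since $p_i$ is even, we also get $p_i=0$ whenever $|n_i|\geq4$.
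\end{proof}

With mixed signs, the oriented sum may contain many annuli that close up to spheres.
We avoid them by discarding the faces from which they are made and regluing the others.

\begin{proof}[Proof of Theorem~\ref{thm:genus} under \textup{(b)}]
Make $S'$ transverse to $S$ and disjoint from it on $\partial N(K)$, and apply Lemma~\ref{lem:faces}.
No arc of $S\cap S'$ is homotopic into $\partial V$ relative to its endpoints.
Otherwise it would cut off a disk from $S$ by Lemma~\ref{lem:essential}, and an outermost such disk would be a face with $e(f)=1$.

Call a disk face with $e(f)=2$ a \emph{rectangle}.
Let $H\subset\partial V$ be the graph consisting of all grid vertices and the grid edges of all rectangles.
The union of the arcs of $S\cap S'$ and the rectangles is an interval bundle whose endpoints form $H$.
A regular neighborhood $U$ of this union is an interval bundle in which $S\cap U$ and $S'\cap U$ are unions of fibers, and $U\cap\partial V$ is a regular neighborhood $N(H)$ of $H$.
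Exchanging the ends of the fibers defines a free involution $\iota$ of $N(H)$, which reverses the boundary orientation because $M$ is orientable.
Each circle $C\subset\partial N(H)$ is joined to $\iota(C)\neq C$ by an annulus of fibers.

\begin{claim}
\label{claim:cycle}
Every cycle of $H$ is null-homotopic in $\partial V$.
\end{claim}

We postpone the proof.
Along a circle $C\subset\partial N(H)$, the height $u$ jumps by $\pm1$ at each point where $C$ meets the grid.
For every $\ell\in\Z$, take the components of $C\cap\{u\geq\ell\}$ which are arcs, and push their interiors slightly into $N(H)$, going deeper for smaller $\ell$.
This gives disjoint arcs which join the jump points in pairs, respecting the co-orientations.
Since $u\circ\iota-u$ is constant on $C$, the arcs can be chosen so that $\iota$ permutes them.
The fibers over them form disjoint strips in $U$.

Let $\Sigma$ be the union of these strips and $(S\cup S')\setminus U$, with the double circles resolved by oriented sum.
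It is an embedded co-oriented surface made of the faces other than rectangles.
A face $f$ is attached to $e(f)$ sides of strips, so
\[
\chi(\Sigma_0)=-\sum_{f\subset\Sigma_0}\kappa(f)
\]
for each component $\Sigma_0$.
Rectangles have $\kappa=0$, and hence $\chi(\Sigma)=2\chi(S)$.

Every component has $\chi(\Sigma_0)\leq0$.
If $\Sigma_0$ meets $\partial V$, it contains a face with $e(f)\geq1$ which is not a rectangle, and such a face has $\kappa(f)>0$.
Then $\chi(\Sigma_0)\leq-1$, and
\[
j(\Sigma_0)\leq2-\chi(\Sigma_0)\leq-3\chi(\Sigma_0).
\]
Thus $\omega(\Sigma_0)=j(\Sigma_0)/3$ satisfies the condition on weights in Lemma~\ref{lem:cap}.

\begin{claim}
\label{claim:count}
For each $i$, $\partial\Sigma\cap\partial V_i$ is null-homologous in $\partial V_i$ and contains at least $|n_i|p_i/3$ inessential circles.
\end{claim}

Granting this, Lemma~\ref{lem:cap} gives
\[
4(\gamma-g(K))+\sum_i\Bigl(\frac{|n_i|}9-2\Bigr)p_i\leq0.
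\]
All terms are non-negative.
So $g(K)=\gamma$, and $p_i=0$ whenever $|n_i|\geq19$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:cycle}]
Suppose that a component $H_0\subset\partial V_i$ of $H$ contains an essential cycle, and let $\iota(H_0)\subset\partial V_j$.
The \emph{displacement} $(d_x,d_y)$ of an oriented cycle records its net numbers of steps in the $x$ and $y$ directions.
It is non-zero exactly when the cycle is essential.
The longitude of $c_i$ is null-homologous in $M$, so a cycle on $\partial V_i$ represents
\[
\frac{d_x+d_y}{n_ip_i}\,m_i\in H_1(M),
\]
where $m_i$ is the class of the meridian.
The classes $m_1,\dots,m_k$ are linearly independent.

The map $\iota$ preserves each of the two families of grid lines.
So at a vertex it multiplies the $x$ and $y$ directions by signs $\epsilon_x$ and $\epsilon_y$.
As $\iota$ reverses orientation, $\epsilon_x\epsilon_y=-\operatorname{sign}(n_in_j)$.
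Along an edge of $H_0$, the sign for the direction of that edge does not change.
Hence both signs are constant on $H_0$, and $\iota$ takes displacement $(d_x,d_y)$ to $(\epsilon_xd_x,\epsilon_yd_y)$.
Every cycle is homotopic in $M$ to its image.
Comparing homology classes gives two cases.
\begin{itemize}
\item If $i\neq j$, then $d_x+d_y=\epsilon_xd_x+\epsilon_yd_y=0$ for all cycles of $H_0$.
Hence $\epsilon_x=\epsilon_y$, that is, $n_in_j<0$.
\item If $i=j$, then $\epsilon_x=-\epsilon_y$ and $d_x+d_y=\epsilon_x(d_x-d_y)$.
Hence $d_x=0$ for all cycles of $H_0$, or $d_y=0$ for all of them.
\end{itemize}
In both cases the image of $H_1(H_0)$ in $H_1(\partial V_i)$ has rank one, so $N(H_0)$ has an essential boundary circle $C$.
Let $\mathcal A$ be the annulus of fibers joining $C$ to $\iota(C)$.

In the first case $C$ and $\iota(C)$ are longitudes.
Then $\mathcal A$ extends to an annulus between $c_i$ and $c_j$, contrary to reducedness.

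In the second case, after applying $r$ if necessary, $\partial\mathcal A$ consists of two meridians of $c_i$.
With two meridian disks $\mathcal A$ forms a sphere, so it separates the exterior of the trivial link $c_1\cup\dots\cup c_k$.
Let $M'\subset M$ be the side which does not contain $K$.
Since $\mathcal A$ is $\pi_1$-injective in that exterior, $\pi_1(M')$ embeds in a free group.
The annulus $\mathcal A$ and an annulus of $\partial V_i$ form a torus in $\partial M'$, whose group must have cyclic image in $\pi_1(M')$.
This image is generated by the meridian, which is primitive in homology.
It follows that a spanning arc of $\mathcal A$ is homotopic into $\partial V_i$ relative to its endpoints.
Then so is a fiber of $U$ over $C$, and hence an arc of $S\cap S'$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:count}]
Write $n=n_i$ and $p=p_i$, and assume $p>0$.
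Let $h_\pm$ be the extreme values of $h_i$, so that $h_+-h_-\leq p/2$.
By Claim~\ref{claim:cycle}, some component $\Omega$ of $\partial V_i\setminus\Int N(H)$ is the complement of a disjoint union of open disks.
Extend $u|_\Omega$ over the disk bounded by each $C\subset\partial\Omega$, letting it drop by $1$ across each of the arcs chosen along $C$ until it reaches $\min_Cu$.
Call the extension $\bar u$.
The circles of $\partial\Sigma$ which meet $\Omega$ are the curves across which $\bar u$ jumps, and the other circles on $\partial V_i$ lie in the disks.
So $\partial\Sigma\cap\partial V_i$ is null-homologous.

The region $\Omega$ deformation retracts to a connected graph $\Gamma$, with a vertex for each square meeting $\Omega$ and an edge across each grid edge meeting $\Omega$.
The map $H_1(\Gamma)\to H_1(\partial V_i)$ is onto.
For $\ell\geq2h_-$, a \emph{cluster of level $\ell$} is a component of the subgraph spanned by the vertices of height at least $\ell$.
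Clusters of different levels are counted as different.
The graph $\Gamma$ is the only cluster of level $2h_-$.
A cluster is \emph{essential} if it contains a cycle which is essential in $\partial V_i$.

The clusters of level $\ell$ correspond to the components of $\{\bar u\geq\ell\}$, and have the same images in $H_1(\partial V_i)$.
So each inessential cluster gives an inessential circle of $\partial\Sigma$, and different clusters give different circles.
It suffices to show that the number $I$ of inessential clusters is at least $|n|p/3$.
We use the following fact.
\begin{itemize}
\item[$(\ast)$] Suppose that a cluster $Z$ maps onto a cycle graph of length $L\geq3$, taking edges to edges.
Then $Z$ contains at least $L/2$ clusters of higher level.
\end{itemize}
To prove it, fix an edge $\varepsilon$ of the cycle.
Among the edges of $Z$ over $\varepsilon$, choose one whose upper endpoint $q$ is as high as possible.
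Assign to $\varepsilon$ the cluster $Z'\subset Z$ of level $u(q)$ containing $q$.
Every edge of $Z'$ has an endpoint higher than $q$, so none lies over $\varepsilon$.
The image of $Z'$ is thus a path, possibly a point, which contains an endpoint of $\varepsilon$ but not $\varepsilon$ itself.
So $Z'$ is assigned to at most two edges, and $(\ast)$ follows.

Number the squares in the $x$ and $y$ directions by
\[
(a,b)\in\Z^2/\langle(p,-p),\,(0,np)\rangle.
\]
Since $\Gamma$ has a cycle of displacement $(0,np)$, the function $a+b$ maps it onto a cycle of length $|n|p$.
By $(\ast)$, there are at least $|n|p/2$ clusters of level greater than $2h_-$.

It remains to bound the number of essential clusters among them.
Call an essential cluster \emph{minimal} if it contains no essential cluster of higher level, and let $E$ be the number of minimal ones.
They are pairwise disjoint.
Each minimal cluster $Z$ maps onto a cycle of length at least $2p$.
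Indeed, we use $a+b$ if some cycle of $Z$ has $d_x+d_y\neq0$.
Otherwise all displacements in $Z$ are multiples of $(p,-p)$, not all zero, and we use the change of $a-b$ from a base vertex, modulo $2p$.
By $(\ast)$, $Z$ contains at least $p$ inessential clusters.
Thus $Ep\leq I$.

An essential cycle passes through a square with $h_i(x)=h_-$ or $h_i(y)=h_-$, so essential clusters have level at most $h_++h_-$.
There are at most $E$ of them at each level, since each contains a minimal one.
Hence at most $E(h_+-h_-)\leq Ep/2\leq I/2$ essential clusters have level greater than $2h_-$.
We conclude that $I+I/2\geq|n|p/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
For $I\subset\{1,\dots,k\}$, let $\gamma_I$ be the value of $\gamma$ after the arcs $\delta_i$ with $i\notin I$ have been absorbed into $T$.
By Theorem~\ref{thm:genus}, the genus is $\gamma_I$ when $I=\{i\mid n_i\neq0\}$.
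If $I\subset I'$, the same knot has genus at most $\gamma_{I'}$ by Lemma~\ref{lem:double}.
Also $\gamma_\emptyset=g(K_D\sharp(-K_D^\ast))=2g(K_D)$.
The last assertion follows from Theorem~\ref{thm:genus} and Lemma~\ref{lem:double} applied to $K(0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regions}]
Among the presentations satisfying (a) with the given partial knot, take one with $k$ minimal.
We may assume $k\geq1$.
Let $Q$ be a half surface with $\chi(Q)=k+1-\gamma$.

Suppose that a component of $Q$ is a disk containing just one strand.
The rest of its boundary is an arc $\sigma\subset\Pi$ missing $\Int\delta$.
Push the strand along the disk towards $\sigma$, and its mirror image symmetrically, so that together they bound a thin untwisted band with core $\sigma$.
If $\sigma$ joins $\delta_i$ to $\delta_j$, three bands merge into one with core $\delta_i\cup\sigma\cup\delta_j$ and twist number $n_i+n_j$.
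If $\sigma$ meets only $\delta_i$, the band along $\delta_i\cup\sigma$ has a free end and can be retracted.
Both moves preserve $K$, $K_D$ and (a), and lower $k$, which is impossible.

So the Euler characteristic of each component of $Q$ is at most half its number of strands.
Thus $\chi(Q)\leq(k+1)/2$, and $g(K)=\gamma\geq(k+1)/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Skew-symmetric unions}
\label{sec:skew}

Corollary~\ref{cor:skew} follows from Theorem~\ref{thm:genus} and the next lemma.

\begin{lemma}
\label{lem:spanning}
For any parities, $\gamma\geq b(K_D)$.
\end{lemma}

\begin{proof}
Let $Q$ be a half surface, and let $\Pi\times[0,1]$ be a collar of $\Pi$ in $B^\ast$.
Add to $Q$ the product $(Q\cap\Pi)\times[0,1]$ and the $k$ rectangles $\delta_i\times[\frac12,1]$.
The resulting surface meets $\Pi\times\{1\}$ in one arc and some circles.
Cap these circles with disjoint disks in the rest of $B^\ast$.
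We get a connected surface bounded by $K_D$ with Euler characteristic at least $\chi(Q)-k$.
Its first Betti number is at most $k+1-\chi(Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Regard $B$ as a cube, and color its vertices black and white so that adjacent vertices have different colors.
Let $T$ consist of the four vertical edges with their interiors pushed into $B$, oriented from black to white.
Let $\delta_1$ and $\delta_3$ be the diagonals joining the black vertices of the top and bottom faces.
Let $\delta_2$ join a white top vertex to a white bottom vertex through the interior of the annulus formed by the four side faces.
Then $T\cup\delta$ is an arc.
Each $\delta_i$ joins vertices of the same color, so our orientation of $T$ is the one induced when all $n_i$ are odd.

The two arcs $T\cup\delta_1\cup\delta_3$ form a rational tangle with endpoints at the white vertices.
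Its strings are parallel to two arcs in $\Pi$, each made of a diagonal and two vertical edges, and we give these arcs slope $1/0$.
The core of the side annulus meets each of them twice, without bigons, so we may give it slope $1/2$.
Any arc between white vertices which crosses this core once is isotopic to a possible $\delta_2$.
We choose slope $2/5$.
Then $K_D$ is the figure-eight knot.
A hyperbolic knot bounds neither a disk nor a M\"obius band, so $b(K_D)=2$.

Let $Q_0$ be the union of the front and back faces, and $Q_1$ the union of the left and right faces, pushed into $B$ except along their horizontal edges.
Both are half surfaces with $\chi=2$.
With Lemma~\ref{lem:spanning}, this gives $\gamma=2$.
Hence $g(K(3,3,3))=2$ by Theorem~\ref{thm:genus}.

A half twist $\beta_1$ of $\Pi$ about $\delta_1$, of suitable handedness, carries the two top edges of $Q_0$ to those of $Q_1$.
Let $\psi$ be the quarter turn of the cube about its vertical axis followed by the reflection exchanging top and bottom.
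It preserves colors, reverses the orientation of $\Pi$, and exchanges $Q_0$ and $Q_1$.
So $\beta_3=\psi\beta_1^{-1}\psi^{-1}$ is a half twist about $\delta_3$ with the same handedness as $\beta_1$, and it carries the bottom edges of $Q_0$ to those of $Q_1$.
Both half twists can be taken to fix $\delta_2$.

Gluing $(B,T)$ to $(B^\ast,T^\ast)$ by $\beta_1\beta_3$ has the same effect as the band surgeries along $\delta_1$ and $\delta_3$ with $n_1=n_3=\epsilon$, for one sign $\epsilon=\pm1$.
Under this gluing, $Q_0$ and $Q_1^\ast$ form an oriented surface with $\chi=2+2-4=0$ which misses $\Int\delta_2$.
Adding the band along $\delta_2$ with $n_2=\epsilon$ gives a Seifert surface of genus one for $K(\epsilon,\epsilon,\epsilon)$.
This knot is $K(1,1,1)$ or its mirror image.
It is non-trivial, since the determinant of a symmetric union is the square of that of its partial knot \cite{Lam00}.
Therefore $g(K(1,1,1))=1$.
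\end{proof}

\end{document}
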